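\documentclass[a4paper,12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}\newcommand{\bL}{\mathbb L}
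\newcommand{\sT}{\mathsf T}\newcommand{\sF}{\mathsf F}\newcommand{\sB}{\mathsf B}
\newcommand{\E}{\mathrm E}\newcommand{\rH}{\mathrm H}\newcommand{\CC}{\mathrm{CC}}
\newcommand{\ind}{\mathrm{ind}}\newcommand{\coind}{\mathrm{coind}}
\newcommand{\indb}{\overline{\mathrm{ind}}{}}\newcommand{\coindb}{\overline{\mathrm{coind}}{}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\add}{add}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\infl}{\rightarrowtail}\newcommand{\defl}{\twoheadrightarrow}

\title{Cluster characters without cluster structures:\\ change of cluster-tilting subcategory and quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
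\maketitle

\begin{abstract}
Let $\cC$ be a complex cluster category of finite rank in the sense of Grabowski and Pressland. We show that its $\cX$-cluster characters form a cocycle of birational maps on the set of all cluster-tilting subcategories. This removes from their mutation theorem the restrictions on loops and $2$-cycles, and the restriction to a single mutation.

We then construct quantum cluster characters for any quantum structure on $\cC$. On reachable rigid objects, this needs no further hypothesis. If one stable cluster-tilting subcategory is given by a quiver with potential, we obtain a quantum cluster character on all objects, using a deformation of the Euler characteristic of singular quiver Grassmannians. Its values are Laurent polynomials with respect to every cluster-tilting subcategory, reachable or not.
\end{abstract}

\tableofcontents

\section{Introduction}

Cluster characters, introduced by Caldero and Chapoton \cite{CC} and extended to $2$-Calabi--Yau categories by Palu \cite{Pa1}, turn objects of a category into Laurent polynomials. Grabowski and Pressland \cite{GP} have developed this theory for a wide class of extriangulated categories, added a character on the $\cX$-side, and defined quantum structures on such categories. Their tropical results compare any two cluster-tilting subcategories, whatever their quivers. Their mutation rule for $\cX$-cluster characters is narrower: it concerns one mutation, at a vertex with no loop or $2$-cycle. They leave the construction of quantum cluster characters open \cite[\S6.2]{GP}.

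This paper has two aims. The first is to bring the theory of characters to the generality of the tropical theory. The second is to use this to construct quantum cluster characters. We work over $\bC$ and in finite rank; the notation is recalled in Section~\ref{s:cats}.

\subsection{Cluster characters}

For cluster-tilting subcategories $\cT$ and $\cU$ of $\cC$, the $\cX$-cluster character of \cite{GP} defines a substitution $\Phi_\cU^\cT(x^{[L]})=\CC_\cX^{\cT,\,\cU}(L)$, where $L$ is a $\underline\cU$-module.

\begin{theorem*}[Theorem~\ref{t:change}]
The maps $\Phi_\cU^\cT$ are isomorphisms of fields of rational functions, and
\[\Phi_\cU^\cT\circ\Phi_\cV^\cU=\Phi_\cV^\cT\]
for all cluster-tilting subcategories $\cT$, $\cU$ and $\cV$. They carry the $F$-polynomial of any object with respect to $\cU$ to its $F$-polynomial with respect to $\cT$, up to an explicit factor.
\end{theorem*}

When $\cV$ is a mutation of $\cU$ at a vertex with no loop or $2$-cycle, this is the mutation rule of \cite[\S5.4]{GP}. At a general vertex, we obtain exchange relations of the kind studied by Chekhov and Shapiro \cite{CS} (Corollary~\ref{c:mutation}). It is suggested in \cite[\S5.3]{GP} that the characters of reachable rigid objects are linearly independent even without a cluster structure. We prove this unless one of them is zero, which could only be caused by a vertex with at least two loops and a zero column in the exchange matrix (Corollary~\ref{c:indep}).

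The proof is an induction using the multiplication formula of Palu \cite{Pa2} and Keller--Plamondon--Qin \cite{KPQ}. This method is due to Assem--Dupont--Schiffler \cite{ADS}, and the closest earlier work is that of Fei \cite{Fei}. He shows that the multiplication formula determines a character from its values on one cluster-tilting object, which essentially gives Theorem~\ref{t:change}(iii). He also obtains the $F$-polynomial identity for a cluster-tilting object and its shift, for Jacobian algebras without loops or $2$-cycles.

\subsection{Quantisation}

A quantum structure on $\cC$ gives a quantum torus $\cL_\cT$ for each $\cT$. Every Hom-finite exact cluster category of finite rank has one \cite[\S6.3]{GP}. Our first quantum result needs no other assumption on $\cC$.

\begin{theorem*}[Theorem~\ref{t:reachable}]
Each rigid object $X$ reachable from $\cT$ has a canonical quantum cluster character
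\[\CC_q^\cT(X)=\sum_e c_e(q)\,a^{\ind^\cT X+\beta e}\in\cL_\cT,\]
where $c_e\in\bZ[q+q^{-1}]$ and $c_e(1)=\chi(\Gr_e(\E^\cT X))$. These elements multiply as quantum cluster monomials do, and they are compatible with mutation of $\cT$.
\end{theorem*}

With a cluster structure, these are the quantum cluster monomials of Berenstein and Zelevinsky \cite{BZ}. Quantum Laurent phenomena are also known for certain generalised exchange relations \cite{BCDX}. With $2$-cycles, however, the mutations do not follow a Fomin--Zelevinsky pattern. We instead record every direction in which all classical characters can be mutated, an idea borrowed from \cite{CKPT,GHK}, and quantise the resulting divisibility conditions.

To go beyond reachable objects, we use geometry. The obstacle named in \cite{GP} is the lack of a quantum Euler characteristic for singular quiver Grassmannians. We call $\cT$ \emph{Jacobian} if its stable endomorphism algebra is the completed Jacobian algebra of a quiver with potential $W$, with loops and $2$-cycles allowed. Such a $\cT$ exists whenever $\underline\cC$ is one of Amiot's cluster categories \cite{Am}, and in the categories attached to Weyl group elements \cite{BIRS}.

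\begin{theorem*}[Theorem~\ref{t:all}]
If $\cT$ is Jacobian, there is a deformation $\chi_q$ of $\chi$ such that
\[\CC_W^\cT(X)=\sum_e q^{\ip{e}{\ind^\cT X}}\chi_q(\Gr_e(\E^\cT X))\,a^{\ind^\cT X+\beta e}\]
is a quantum cluster character on all objects $X\in\cC$. Every cluster-tilting subcategory gives a quantum cluster, and each $\CC_W^\cT(X)$ is a Laurent polynomial in each of these clusters.
\end{theorem*}

For acyclic quivers, such formulae go back to Qin \cite{Qin} and Rupel \cite{Ru}; see \cite{SXX} for a recent geometric treatment. Efimov \cite{Ef} and Davison \cite{Da} use vanishing cycles to compute reachable quantum cluster monomials. We follow them, and Nagao \cite{Na}, in applying the integration map of Kontsevich and Soibelman \cite{KS} to Hall algebra identities. Two further ingredients let us treat all objects and all clusters. We weight vanishing cycles by the trace of monodromy, so that A'Campo's theorem \cite{AC} returns the ordinary Euler characteristic at $q=1$. We then prove the Laurent property by bounding supports from two opposite sides.

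One case is not covered: we have no quantum character on non-reachable objects if no cluster-tilting subcategory is Jacobian. We also do not claim that $\CC_W^\cT$ is independent of $\cT$, and we do not treat infinite rank or other ground fields.

\section{Cluster categories}\label{s:cats}

Throughout, $\cC$ is a Krull--Schmidt cluster category of finite rank over $\bC$, as in \cite[\S2]{GP}. Thus $\cC$ is an algebraic Frobenius extriangulated category, and its stable category $\underline\cC$ is Hom-finite, $2$-Calabi--Yau and has a cluster-tilting object. The category $\cC$ itself may be Hom-infinite. The letters $\cT$, $\cU$ and $\cV$ always denote cluster-tilting subcategories.

Put $K_\cT=K_0(\cT)$ and $N_\cT=K_0(\fd\underline\cT)$, paired by $\ip{[L]}{[T]}=\dim L(T)$. An object $X$ gives a $\underline\cT$-module $\E^\cT X=\Ext^1(-,X)|_\cT$. It also has conflations $T_1\infl T_0\defl X$ and $X\infl T^0\defl T^1$ with $T_i,T^i\in\cT$, and we write
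\[\ind^\cT X=[T_0]-[T_1],\qquad \coind^\cT X=[T^0]-[T^1].\]
These restrict to maps $\ind_\cU^\cT,\coind_\cU^\cT\colon K_\cU\to K_\cT$. Decorations are dropped when they are clear from the context.

For $\epsilon\in\Ext^1(Y,X)$, let $X\infl Z_\epsilon\defl Y$ be the corresponding conflation. Let $k_\epsilon^\cT\in N_\cT$ be the class of the kernel of $\E^\cT X\to\E^\cT Z_\epsilon$. Let $c_\epsilon^\cT\in N_\cT$ be the class of the dual of the cokernel of $\Hom(Z_\epsilon,-)|_\cT\to\Hom(X,-)|_\cT$.

\begin{proposition}[{\cite[\S\S2--4]{GP}}]\label{p:tropical}\
\begin{enumerate}
\item There is a linear map $\beta=\beta_\cT\colon N_\cT\to K_\cT$ with $\beta[\E^\cT X]=\coind^\cT X-\ind^\cT X$. The form $\ip{n}{\beta n'}$ on $N_\cT$ is skew-symmetric.
\item The map $\ind_\cU^\cT$ is an isomorphism, with inverse $\coind_\cT^\cU$. The isomorphism $\indb_\cU^\cT\colon N_\cU\to N_\cT$ defined by $\ip{\indb\, n}{\ind\, m}=\ip nm$ satisfies $\beta_\cT\circ\indb=\ind\circ\beta_\cU$. The same holds for $\coind$ and $\coindb$.
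\item We have $\ind\, Z_\epsilon=\ind\, X+\ind\, Y+\beta k_\epsilon$ and $\coind\, Z_\epsilon=\coind\, X+\coind\, Y-\beta c_\epsilon$.
\item Each non-projective indecomposable $U\in\cU$ has a mutation $U^*$, giving a cluster-tilting subcategory $\cU'$. There are conflations $U^*\infl U^+\defl U$ and $U\infl U^-\defl U^*$ with $U^\pm\in\cU\cap\cU'$. The number $r=\dim\Ext^1(U,U^*)$ is $1$ if and only if there is no loop at $U$.
\end{enumerate}
\end{proposition}

Whenever we discuss a mutation, we use the notation of (iv), and write $s\in N_\cU$ and $s'\in N_{\cU'}$ for the classes of the simple modules at $U$ and $U^*$. Then
\begin{equation}\label{e:onestep}
\ind^\cU U^*=[U^-]-[U],\qquad \coind^\cU U^*=\ind^\cU U^*+r\beta s,\qquad \indb\, s'=\coindb\, s'=-s.
\end{equation}

\section{Cluster characters}

\subsection{\texorpdfstring{$F$}{F}-polynomials}

Write $F^\cT(X)=\sum_e\chi(\Gr_e(\E^\cT X))\,x^e\in\bZ N_\cT$. This polynomial has constant term $1$ and is multiplicative on direct sums. We may therefore define $F^\cT(m)$ for $m\in K_\cU$ as a quotient of two such polynomials. With $\beta_*(x^n)=a^{\beta n}$, the $\cA$-cluster character is
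\[\CC^\cT(X)=a^{\ind^\cT X}\beta_*F^\cT(X).\]

\begin{proposition}[\cite{Pa2,KPQ}]\label{p:mult}
Let $0\ne\epsilon\in\Ext^1(Y,X)$, and let $\mathbb A_\epsilon$ be the affine space of those $\eta\in\Ext^1(X,Y)$ whose Calabi--Yau pairing with $\epsilon$ is $1$. Then
\begin{equation}\label{e:mult}
F^\cT(X)F^\cT(Y)=x^{k_\epsilon^\cT}F^\cT(Z_\epsilon)+\int_{\mathbb A_\epsilon}x^{k_\eta^\cT}F^\cT(Z_\eta)\,d\chi,
\end{equation}
and the integrand is constructible.
\end{proposition}

\begin{proof}
The statement only involves $\underline\cC$. This category has constructible cones in the sense of \cite{Pa2}, since it is algebraic and Hom-finite. Indeed, in a minimal $A_\infty$-model, $\E Z_\eta$ is the cohomology of a fixed sequence of finite-dimensional spaces. The differential is $m_2(\eta,-)$, and the action of $\underline\cT$ is induced by $m_2+m_3(\eta,-,-)$; both are polynomial in $\eta$.

A submodule of $\E Z_\epsilon$ or $\E Z_\eta$ induces submodules of $\E X$ and $\E Y$, by taking preimage and image. If these have classes $e$ and $e'$, we say that it has type $(e,e')$. Its own class is then $e+e'-k_\epsilon$ or $e+e'-k_\eta$, respectively. The two lemmas proving the main theorem of \cite[\S2.2]{KPQ}, applied to the subspace $\bC\epsilon$, give for each $(e,e')$ that
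\[\chi(\Gr_e\E X\times\Gr_{e'}\E Y)=\chi\{L\le\E Z_\epsilon\}+\chi\{(\eta,L):\eta\in\mathbb A_\epsilon,\ L\le\E Z_\eta\},\]
where $L$ has type $(e,e')$. Multiply by $x^{e+e'}$ and sum.
\end{proof}

\subsection{Change of cluster-tilting subcategory}

Define a homomorphism $\Phi=\Phi_\cU^\cT\colon\bQ N_\cU\to\Frac\bQ N_\cT$ by
\[\Phi(x^n)=x^{\indb\, n}F^\cT(\beta_\cU n).\]
For $n=[L]$, this is the $\cX$-cluster character $\CC_\cX^{\cT,\,\cU}(L)$ of \cite[\S5.4]{GP}. The series $\Phi(x^n)$ have distinct lowest terms $x^{\indb\, n}$, so $\Phi$ is injective and extends to $\Frac\bQ N_\cU$.

Let $\rho(X)\in N_\cT$ be the class of $\Hom_{\cC/\cU}(-,X)|_\cT$. Proposition~\ref{p:tropical}(iii), applied to a conflation $U_1\infl U_0\defl X$ with $U_i\in\cU$, gives
\begin{equation}\label{e:rho}
\ind^\cT X=\ind_\cU^\cT(\ind^\cU X)-\beta_\cT\rho(X).
\end{equation}

\begin{lemma}\label{l:rho}\
\begin{enumerate}
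\item For $\epsilon\in\Ext^1(Y,X)$, we have $\rho(Z_\epsilon)+k_\epsilon^\cT=\rho(X)+\rho(Y)+\indb_\cU^\cT k_\epsilon^\cU$.
\item For $n\in N_\cV$, we have $\indb_\cV^\cT n=\indb_\cU^\cT\indb_\cV^\cU n-\rho(\beta_\cV n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pair with $T\in\cT$. Choose a conflation $T\infl U^0\defl U^1$ with $U^i\in\cU$, and let $\delta$ be its class.

(i) Lift $\delta$ and $\epsilon$ to short exact sequences in a Frobenius exact category $\cE$ of which $\cC$ is a partial stabilisation. Form the double complex with terms $\Hom_\cE(V,V')$, for $V\in\{U^1,U^0,T\}$ and $V'\in\{X,Z_\epsilon,Y\}$. Its rows and columns are left exact. For fixed $V$, the cokernel at the end is the kernel of $\Ext^1(V,X)\to\Ext^1(V,Z_\epsilon)$. For fixed $V'$, it is $\Hom_{\cC/\cU}(T,V')$. All of these are finite-dimensional, so computing the Euler characteristic of the total complex in two ways gives
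\[\ip{k_\epsilon^\cT}{T}-\ip{k_\epsilon^\cU}{\coind^\cU T}=\ip{\rho(X)-\rho(Z_\epsilon)+\rho(Y)}{T}.\]
This is the claim, since $\ip{k_\epsilon^\cU}{\coind^\cU T}=\ip{\indb\, k_\epsilon^\cU}{T}$.

(ii) By Proposition~\ref{p:tropical}(iii), $\coind^\cV T=\coind_\cU^\cV(\coind^\cU T)+\beta c_\delta^\cV$. Moreover, $\ip{c_\delta^\cV}{V}=\dim\Hom_{\cC/\cU}(T,V)=\ip{\rho(V)}{T}$ for $V\in\cV$. Now pair with $n$, and use $\ip{n}{\beta c_\delta^\cV}=-\ip{c_\delta^\cV}{\beta n}$.
\end{proof}

We call $\cU$ \emph{regular} over $\cT$ if $\CC^\cT(U)\ne0$ for all $U\in\cU$. This is automatic if $\beta$ is injective, but in general terms might cancel.

\begin{theorem}\label{t:change}
Let $\cT$, $\cU$ and $\cV$ be any cluster-tilting subcategories of $\cC$.
\begin{enumerate}
\item For every $X\in\cC$, we have $F^\cT(X)=x^{\rho(X)}F^\cT(\ind^\cU X)\,\Phi_\cU^\cT(F^\cU(X))$.
\item We have $\Phi_\cU^\cT\circ\Phi_\cV^\cU=\Phi_\cV^\cT$. In particular, each $\Phi_\cU^\cT$ is an isomorphism of fields.
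\item If $\cU$ is regular over $\cT$, then $a^{[U]}\mapsto\CC^\cT(U)$ defines an isomorphism $\psi\colon\Frac\bQ K_\cU\to\Frac\bQ K_\cT$, and $\psi(\CC^\cU(X))=\CC^\cT(X)$ for every $X\in\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $G(X)$ for the right-hand side. By Lemma~\ref{l:rho}(i) and Proposition~\ref{p:tropical}(iii),
\[x^{k_\epsilon^\cT}G(Z_\epsilon)=x^{\rho(X)+\rho(Y)}F^\cT(\ind^\cU X+\ind^\cU Y)\,\Phi\bigl(x^{k_\epsilon^\cU}F^\cU(Z_\epsilon)\bigr),\]
and likewise for extensions $\eta$ in the other direction. Applying $\Phi$ to \eqref{e:mult} for $\cU$ therefore shows that \eqref{e:mult} remains true with $G$ in place of $F^\cT$.

We show that $G(X)=F^\cT(X)$ by induction on $\dim\E^\cU X$. If this dimension is zero, then $X\in\cU$ and the claim is clear. Otherwise, choose $U\in\cU$ and $0\ne\epsilon\in\Ext^1(U,X)$. As $\cU$ is rigid, $\E^\cU Z_\epsilon$ is the quotient of $\E^\cU X$ by the submodule generated by $\epsilon$. Similarly, for $0\ne\eta\in\Ext^1(X,U)$, the module $\Ext^1(Z_\eta,-)|_\cU$ is a proper quotient of $\Ext^1(X,-)|_\cU$. By the Calabi--Yau property, the inductive hypothesis thus applies to $Z_\epsilon$ and to all $Z_\eta$. The two versions of \eqref{e:mult} now give $G(X)G(U)=F^\cT(X)F^\cT(U)$, and we cancel $G(U)=F^\cT(U)\ne0$.

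(ii) Part (i) extends multiplicatively to classes in $K_\cV$. Let $n\in N_\cV$ and $m=\beta_\cV n$, so that $\beta_\cU\indb\, n=\ind_\cV^\cU m$. Then
\[\Phi_\cU^\cT\Phi_\cV^\cU(x^n)=x^{\indb\,\indb\, n}F^\cT(\ind_\cV^\cU m)\,\Phi_\cU^\cT(F^\cU(m))=x^{\indb\,\indb\, n-\rho(m)}F^\cT(m).\]
This is $\Phi_\cV^\cT(x^n)$ by Lemma~\ref{l:rho}(ii). Taking $\cV=\cT$ shows that $\Phi_\cU^\cT$ is invertible.

(iii) By regularity, $\psi$ is defined on $\bQ K_\cU$, and we may apply $\beta_*$ to the formula in (i). Since $\beta_*\Phi(x^n)=\psi(a^{\beta n})$, equation \eqref{e:rho} gives $\psi(\CC^\cU(X))=\CC^\cT(X)$. So the image of $\psi$ contains $a^{[T]}$ for all $T\in\cT$. As $\psi$ fixes the frozen variables, comparing transcendence degrees over the field they generate shows that $\psi$ is injective.
\end{proof}

\subsection{Mutation and linear independence}

Consider a mutation at $U\in\cU$. The module $\E^\cU U^*$ is supported at $U$, so $F^\cU(U^*)=f(x^s)$ for a monic polynomial $f\in1+z\bZ[z]$ of degree $r$. We call $f$ the \emph{exchange polynomial} at $U$, and write $f^*$ for the exchange polynomial at $U^*\in\cU'$. By \eqref{e:onestep},
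\begin{equation}\label{e:exchange}
\CC^\cU(U^*)=a^{[U^-]-[U]}f(a^{\beta s}).
\end{equation}

\begin{corollary}\label{c:mutation}
We have $f(z)=z^rf^*(z^{-1})$. Moreover, let $x_V$ and $x'_V$ be the $\cX$-cluster characters, with respect to any $\cT$, of the simple modules at $V$ over $\underline\cU$ and $\underline\cU'$. Then
\[x'_{U^*}=x_U^{-1},\qquad x'_V=x_V\,x_U^{[U^-:V]}f(x_U)^{-b_{U,V}}\quad(V\ne U^*),\]
where $b_{U,V}=\ip{s}{\beta[S_V]}$ and $[U^-:V]$ is the multiplicity of $V$ in $U^-$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:change}(ii), we may take $\cT=\cU$. Equation \eqref{e:onestep} gives $\indb[S'_V]=[S_V]+[U^-:V]s$. It also shows that the coefficient of $[U^*]$ in $\beta n$ is $-\ip{s}{\beta\,\indb\, n}$. The two formulae follow from the definition of $\Phi_{\cU'}^\cU$. Theorem~\ref{t:change}(i), applied to $X=U$, now reads $1=x^{\rho(U)}f(x^s)^{-1}f^*(x^{-s})$, and comparing degrees gives the first claim.
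\end{proof}

With no loop or $2$-cycle at $U$, we have $f=1+z$ and $[U^-:V]=\max(b_{U,V},0)$, which is the rule of \cite{GP}.

\begin{corollary}\label{c:indep}
The characters $\CC^\cT(X)$ are linearly independent, as $X$ runs over the isomorphism classes of objects in regular cluster-tilting subcategories. All reachable subcategories are regular, unless one of them has a vertex with $\beta s=0$ and $f(1)=0$. Such a vertex has at least two loops.
\end{corollary}

\begin{proof}
We use the argument of \cite{CKLP}. Take a linear relation in which some $X$ occurs, with $X\in\cU$ and $\cU$ regular. Transport it to $\bQ K_\cU$ by Theorem~\ref{t:change}(iii). If $Y\notin\cU$ is rigid, then every monomial of $\CC^\cU(Y)$ has a negative exponent \cite[\S5.3]{GP}. The objects of $\cU$ give distinct monomials with non-negative exponents. So the coefficient of $X$ is zero.

If $\cU$ is regular, then by \eqref{e:exchange} and Theorem~\ref{t:change}(iii), $\cU'$ is regular if and only if $f(a^{\beta s})\ne0$. This fails only when $\beta s=0$ and $f(1)=0$. The module $\E^\cU U^*$ is cyclic and supported at $U$. If there is at most one loop, it is therefore uniserial, and $f(1)=r+1$.
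\end{proof}

We do not know whether $f(1)=0$ can occur.

\section{Quantisation}\label{s:quantum}

From now on, $\cC$ has a quantum structure \cite[\S6]{GP}. This is a family of integral skew-symmetric forms $\Lambda$ on the groups $K_\cT$, preserved by all the maps $\ind_\cU^\cT$ and $\coind_\cU^\cT$, such that
\[\Lambda(\beta n,m)=2\ip nm.\]
In particular, $\beta$ is injective, so Theorem~\ref{t:change}(iii) always applies.

\subsection{Quantum mutation}

Let $\cL=\cL_\cT$ be the $\bC(v)$-algebra with basis $\{a^m:m\in K_\cT\}$ and product $a^ma^{m'}=v^{\Lambda(m,m')}a^{m+m'}$. Put $q=v^2$ and $y^n=a^{\beta n}$. We also use the commutative product $a^m\odot a^{m'}=a^{m+m'}$. The maps $\ind$ and $\coind$ induce isomorphisms between these algebras, for both products.

For $0\ne n\in N_\cT$, the \emph{$n$-degree} of $a^m$ is $\ip nm$. If $u$ has $n$-degree $h$ and $p$ is a polynomial, then
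\begin{equation}\label{e:commute}
p(y^n)\,u=u\odot p(q^hy^n),\qquad u\,p(y^n)=u\odot p(q^{-h}y^n).
\end{equation}
For $g\in1+z\bC[z]$, let $\Psi_g\in1+z\bC(v)[[z]]$ be the solution of $\Psi_g(qz)=g(z)\Psi_g(q^{-1}z)$. Put $[g]_k(z)=\Psi_g(q^kz)/\Psi_g(q^{-k}z)$, so that
\[[g]_k(z)=\prod_{j=0}^{k-1}g(q^{k-1-2j}z)\quad(k\ge0),\qquad [g]_{-k}=[g]_k^{-1}.\]
As for the quantum dilogarithm \cite{FG}, conjugation defines an automorphism $\sigma_{n,g}$ of $\Frac\cL$. By \eqref{e:commute}, on an element $u$ of $n$-degree $h$ it is
\[\sigma_{n,g}(u)=\Psi_g(y^n)^{-1}u\,\Psi_g(y^n)=u\odot[g]_{-h}(y^n).\]
The last expression also makes sense at $v=1$, where $[g]_k=g^k$.

\begin{definition}
The \emph{quantum mutation} at $U\in\cU$ is $\mu=\sigma_{s,f}\circ\ind_{\cU'}^\cU\colon\Frac\cL_{\cU'}\to\Frac\cL_\cU$.
\end{definition}

Thus $\mu$ fixes $a^{[V]}$ for $V\in\cU\cap\cU'$, and sends $a^{[U^*]}$ to $a^{[U^-]-[U]}\odot f(y^s)$. By \eqref{e:exchange} and Theorem~\ref{t:change}(iii),
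\begin{equation}\label{e:classical}
\mu|_{v=1}(\CC^{\cU'}(X))=\CC^\cU(X)\quad\text{for all }X\in\cC.
\end{equation}
Corollary~\ref{c:mutation} gives $[f]_k(z)=z^{rk}[f^*]_k(z^{-1})$. Together with \eqref{e:onestep}, this yields a second factorisation
\begin{equation}\label{e:second}
\mu=\sigma_{-s,f^*}^{-1}\circ\coind_{\cU'}^\cU.
\end{equation}
It follows that the quantum mutation $\mu'=\sigma_{s',f^*}\circ\ind_\cU^{\cU'}$ at $U^*$ is inverse to $\mu$.

\subsection{Mutable elements}

We call $u\in\cL$ \emph{$(n,g)$-mutable} if $\sigma_{n,g}^{-1}(u)\in\cL$. Equivalently, for each $k>0$, the component of $u$ of $n$-degree $-k$ is $\odot$-divisible by $[g]_k(y^n)$. These elements form a graded subalgebra, containing everything of non-negative $n$-degree. We use the same terminology at $v=1$.

\begin{lemma}\label{l:transport}
Let $n,t\in N_\cT$ be linearly independent with $\ip{n}{\beta t}\ge0$, and let $g,p\in1+z\bC[z]$. Suppose that $u$ and $\sigma_{t,p}(u)$ both lie in $\cL$. Then one is $(n,g)$-mutable if and only if the other is. The same holds at $v=1$.
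\end{lemma}

\begin{proof}
First suppose that $\ip{n}{\beta t}=0$. Then $y^n$ and $y^t$ have degree $0$ in both gradings, so we may assume that $u$ is homogeneous for both. In the unique factorisation domain $(\cL,\odot)$, the map $\sigma_{t,p}$ multiplies or divides $u$ by a polynomial in $y^t$. This is coprime to $[g]_k(y^n)$, because $\beta n$ and $\beta t$ are linearly independent.

Now suppose that $\ip{n}{\beta t}>0$. Complete $\cL$ by allowing infinitely many components of positive $n$-degree. The series whose components are all $(n,g)$-mutable form a subring $R$, and it suffices to show that $\sigma_{t,p}^{\pm1}$ preserve $R$. In the quantum case, $\Psi_p(y^t)^{\pm1}$ has no terms of negative $n$-degree. So $\sigma_{t,p}$ is conjugation by a unit of $R$.

At $v=1$, the maps $\sigma_{t,p}^{\pm1}$ multiply each monomial by $1$ plus terms of positive $n$-degree. In particular, they change $g(y^n)$ by terms of degree at least $1$. If $a^m$ has degree $-k$, they therefore send $a^mg(y^n)^k$ to a series whose component of degree $j-k$ is divisible by $g(y^n)^{k-j}$, for $0\le j\le k$. This series lies in $R$.
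\end{proof}

\begin{definition}
Let $\Delta_\cU$ be the set of pairs $(n,g)$, with $n\in N_\cU$ primitive and $g\in1+z\bC[z]$ non-constant, such that the classical character $\CC^\cU(X)$ is $(n,g)$-mutable at $v=1$ for every $X\in\cC$. Let $\cB_\cU\subseteq\cL_\cU$ consist of the elements that are $(n,g)$-mutable for all $(n,g)\in\Delta_\cU$.
\end{definition}

\begin{proposition}\label{p:invariance}
We have $a^{[X]}\in\cB_\cU$ for all $X\in\cU$. For any mutation, $\mu(\cB_{\cU'})=\cB_\cU$.
\end{proposition}

\begin{proof}
Let $(n,g)\in\Delta_\cU$ and $X\in\cU$. The monomial $\CC^\cU(X)=a^{[X]}$ is not divisible by $g(y^n)$, so $\ip{n}{X}\ge0$. This proves the first claim, and also shows that $n\ne-s$.

By \eqref{e:classical} applied to $\mu'$, we have $(s',f^*)\in\Delta_{\cU'}$. Hence any $u'\in\cB_{\cU'}$ satisfies $\sigma_{s',f^*}^{-1}(u')\in\cL_{\cU'}$, and so $u=\mu(u')=(\mu')^{-1}(u')$ lies in $\cL_\cU$. We check that $u$ is $(n,g)$-mutable for each $(n,g)\in\Delta_\cU$.

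If $n=s$, then \eqref{e:exchange} shows that $g$ divides $f$. The element $u=\sigma_{s,f}(\ind\, u')$ is $(s,f)$-mutable, and hence $(s,g)$-mutable.

Otherwise, $n$ and $s$ are linearly independent. Define $n'\in N_{\cU'}$ by $\indb\, n'=n$ if $\ip{n}{\beta s}\ge0$, and by $\coindb\, n'=n$ if $\ip{n}{\beta s}<0$. Apply Lemma~\ref{l:transport} to the definition of $\mu$ in the first case, and to \eqref{e:second} in the second. It shows that if $w$ and $\mu(w)$ are both Laurent polynomials, then $w$ is $(n',g)$-mutable if and only if $\mu(w)$ is $(n,g)$-mutable. At $v=1$, this and \eqref{e:classical} give $(n',g)\in\Delta_{\cU'}$. So $u'$ is $(n',g)$-mutable, and the quantum statement shows that $u$ is $(n,g)$-mutable.

Thus $\mu(\cB_{\cU'})\subseteq\cB_\cU$, and equality follows by symmetry.
\end{proof}

\subsection{Quantum cluster characters of reachable objects}

\begin{theorem}\label{t:reachable}
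Let $\cU$ be reachable from $\cT$, and let $\mu_\cU^\cT\colon\Frac\cL_\cU\to\Frac\cL_\cT$ be the composition of the quantum mutations along a path from $\cT$ to $\cU$.
\begin{enumerate}
\item The map $\mu_\cU^\cT$ does not depend on the path. For $X\in\cU$, the element $\CC_q^\cT(X)=\mu_\cU^\cT(a^{[X]})$ does not depend on $\cU$.
\item This element is a finite sum $\sum_ec_e(q)a^{\ind^\cT X+\beta e}$, where $c_e\in\bZ[q+q^{-1}]$ and $c_e(1)=\chi(\Gr_e(\E^\cT X))$. Each vertex of its Newton polytope has coefficient $1$.
\item For $X,Y\in\cU$, we have $\CC_q^\cT(X)\CC_q^\cT(Y)=v^{\Lambda(\ind\, X,\,\ind\, Y)}\CC_q^\cT(X\oplus Y)$.
\item For any reachable $\cV$ and $X\in\cU$, we have $\mu_\cV^\cT(\CC_q^\cV(X))=\CC_q^\cT(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (ii) for a fixed path, by induction on its length. By Proposition~\ref{p:invariance}, the successive images of $a^{[X]}$ are all Laurent polynomials. Consider one step $u=\mu(u')$, where $u'$ has the stated properties. We can compute $u$ by expanding each $[f]_k(y^s)$ as a power series. This has constant term $1$ and coefficients in $\bZ[q+q^{-1}]$, so the coefficients of $u$ lie in this ring. Its value at $q=1$ is given by \eqref{e:classical}, and its exponents lie in the required coset of the image of $\beta$ by \eqref{e:rho}.

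A vertex of the Newton polytope of $u$ is the point at which some generic linear form $\xi$ is minimal. If $\xi(\beta s)>0$, the expansion above shows that $u$ and $\ind\, u'$ have the same $\xi$-minimal term. If $\xi(\beta s)<0$, expand \eqref{e:second} in powers of $y^{-s}$ to see that $u$ and $\coind\, u'$ have the same $\xi$-minimal term. In both cases the coefficient is $1$. This proves (ii).

For (i), we argue with Newton polytopes, as in \cite[\S6]{BZ}. Let $X\in\cU\cap\cV$, and take any path from $\cU$ to $\cV$. By (ii), the image of $a^{[X]}$ in $\cL_\cU$ specialises to $\CC^\cU(X)=a^{[X]}$, and no vertex of its Newton polytope is lost in this specialisation. So the image is $a^{[X]}$ itself. Since reversing a path inverts the corresponding map, this proves both claims in (i). Parts (iii) and (iv) follow at once.
\end{proof}

If $(\cC,\cT)$ has a cluster structure, then all exchange polynomials are $1+z$, and $\mu$ is the mutation of \cite{BZ}. So $\CC_q^\cT$ computes the quantum cluster monomials. In general, the elements $\mu_\cU^\cT(y^n)$ also quantise the $\cX$-cluster characters $\Phi_\cU^\cT(x^n)$.

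\section{A quantum Euler characteristic}

We keep the quantum structure, and now assume that $\cT$ is Jacobian. We omit $\cT$ from the notation, and refer to finite-dimensional $\underline\cT$-modules simply as modules. They are the nilpotent representations of a quiver $Q$ satisfying the cyclic derivatives of a potential $W$, which we take to have no terms of length less than $3$. We may assume that $W$ is a finite sum: if the closed Jacobian ideal contains all paths of length $\ell$, then deleting the terms of $W$ of length greater than $\ell+1$ does not change this ideal.

Let $\chi_Q$ be the Euler form of $Q$. For simple modules, $\ip{S}{\beta S'}=\dim\Ext^1(S',S)-\dim\Ext^1(S,S')$; see \cite[\S\S2--3]{Pa1}. Hence
\begin{equation}\label{e:torus}
y^ny^{n'}=q^{\chi_Q(n,n')-\chi_Q(n',n)}y^{n+n'}.
\end{equation}
Let $\widehat\cL$ be the completion of $\cL$ with respect to the elements $y^{[S]}$, for $S$ simple.

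\subsection{The integration map}

We use the Grothendieck ring of varieties with a good action of the group $\hat\mu$ of roots of unity, with the convolution product \cite{DL}. It contains a square root $\bL^{1/2}=1-[\mu_2]$ of the class of the affine line. For such a variety $V$, split each weight-graded piece $\mathrm{gr}_kH_c^i(V)$ into its invariant part $H^{i,k}_1$ and the complement $H^{i,k}_{\ne1}$. With $\tau$ the standard generator of $\hat\mu$, put
\[\mathsf w[V]=\sum_{i,k}(-1)^i\bigl(q^k\dim H_1^{i,k}+q^{k+1}\Tr(\tau\mid H_{\ne1}^{i,k})\bigr)\in\bZ[q^{\pm1}].\]
This is a specialisation of the equivariant Hodge--Deligne polynomial \cite[\S4]{KS}, and it is a ring homomorphism. Indeed, convolution multiplies eigenvalues of $\tau$. It adds weights if either eigenvalue is $1$; otherwise it raises their sum by $2$ if the product of the eigenvalues is $1$, and by $1$ if not. The extra factor of $q$ compensates for this exactly. We have $\mathsf w(\bL^{1/2})=q$, and $\mathsf w[V]|_{q=1}$ is the Lefschetz number of $\tau$.

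Let $\phi$ be the motivic vanishing cycle of $\Tr W$ on the space of representations of $Q$. We normalise it so that its value at a point is $1$ minus the motivic Milnor fibre.

\begin{definition}
Let $Z$ be a variety, or a finite type stack with affine stabilisers, carrying a family of modules of class $n$. Put
\[\chi_q(Z)=q^{\chi_Q(n,n)}\,\mathsf w\Bigl(\int_Z\phi\Bigr)\in\bQ(q),\qquad I(Z)=\chi_q(Z)\,y^n.\]
\end{definition}

Such families span the motivic Hall algebra of modules; see \cite{Br}. The product $Z*Z'$ is the family of extensions with submodule in $Z$ and quotient in $Z'$. An affine bundle of rank $k$ over $Z$ has class $\bL^k[Z]$. We extend $I$ to the completion with respect to dimension vectors.

\begin{proposition}\label{p:integration}
We have $I(Z*Z')=I(Z)I(Z')$. If $Z$ is a variety, then $\chi_q(Z)\in\bZ[q^{\pm1}]$, and its value at $q=1$ is $\chi(Z)$.
\end{proposition}

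\begin{proof}
For a polynomial potential, $Z\mapsto\bL^{\chi_Q(n,n)/2}(\int_Z\phi)y^n$ is a homomorphism from the motivic Hall algebra of all representations of $Q$ to the quantum torus \eqref{e:torus}, with $\bL^{1/2}$ in place of $q$. This is the integration map of Kontsevich and Soibelman \cite[Thm.~8]{KS}, in the form given in \cite{DM,Me}; the integral identity on which it rests is proved in \cite{Le}. An extension of two modules is nilpotent. If it is not a module, then it is not a critical point of $\Tr W$, and $\phi$ vanishes there. So the map is also multiplicative on the Hall algebra of modules, and we apply $\mathsf w$.

At $q=1$, the number $\chi_q(Z)$ is the Lefschetz number of $\int_Z\phi$. This is the integral over $Z$, with respect to $\chi$, of the pointwise Lefschetz numbers. Each module is a critical point of $\Tr W$ with critical value $0$. By A'Campo's theorem \cite{AC}, the monodromy of the Milnor fibre at such a point has Lefschetz number $0$. So the integrand is $1$.
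\end{proof}

\subsection{Quantum cluster characters of arbitrary objects}

Write $\Gr(M)$ and $\Quot(M)$ for the families of all submodules and all quotients of a module $M$. For any $X\in\cC$, define
\[\CC_W(X)=I(\Gr(\E X))\,a^{\ind\, X}=\sum_eq^{\ip{e}{\ind\, X}}\chi_q(\Gr_e(\E X))\,a^{\ind\, X+\beta e}.\]

\begin{theorem}\label{t:all}
Let $\cT$ be Jacobian, let $X,Y\in\cC$, and let $\cU$ be any cluster-tilting subcategory.
\begin{enumerate}
\item The element $\CC_W(X)$ has coefficients in $\bZ[q^{\pm1}]$, and specialises to $\CC^\cT(X)$.
\item If $\Ext^1(X,Y)=0$, then $\CC_W(X)\CC_W(Y)=v^{\Lambda(\ind\, X,\,\ind\, Y)}\CC_W(X\oplus Y)$.
\item There is an injective algebra homomorphism $\iota_\cU\colon\cL_\cU\to\widehat\cL$ with $\iota_\cU(a^{[U]})=\CC_W(U)$ for all $U\in\cU$.
\item We have $\CC_W(X)=\iota_\cU(w)$, where $w\in\cL_\cU$ has coefficients in $\bZ[v^{\pm1}]$ and specialises to $\CC^\cU(X)$.
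\item If there is no loop at $U\in\cU$, then $\CC_W(U^*)=\iota_\cU(a^{[U^-]-[U]}+a^{[U^+]-[U]})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{p:integration}. For the rest, put $m=\ind\, X$ and $\rH X=\underline{\Hom}(-,X)|_\cT$. A conflation $T_1\infl T_0\defl X$ gives a projective presentation of $\rH X$ and, by the Calabi--Yau property, an injective copresentation of $\E X$. For each module $L$, we obtain a natural exact sequence
\begin{equation}\label{e:AR}
0\to\Hom(L,\E X)\to L(T_1)^*\to L(T_0)^*\to\Hom(\rH X,L)^*\to0.
\end{equation}
In particular,
\begin{equation}\label{e:dims}
\ip{[L]}{m}=\dim\Hom(\rH X,L)-\dim\Hom(L,\E X).
\end{equation}
We will also use repeatedly that $a^my^na^{-m}=q^{-2\ip nm}y^n$, and that $\mathsf w(\bL)=q^2$.

(ii) A submodule of $\E X\oplus\E Y$ amounts to submodules $L_1\le\E X$ and $L_2\le\E Y$, an extension $L$ of $L_2$ by $L_1$, and a map $L\to\E X$ extending the inclusion of $L_1$. The functor $\rH$ is full and $\E Y=\rH\Sigma Y$, so $\Hom(\rH X,\E Y)=0$. Hence $\Hom(\rH X,L_2)=0$. By the snake lemma applied to \eqref{e:AR}, the required maps $L\to\E X$ exist. They form an affine space over $\Hom(L_2,\E X)$, which has dimension $-\ip{[L_2]}{m}$. Thus
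\[\Gr(\E X\oplus\E Y)=\sum_n\bL^{-\ip nm}\Gr(\E X)*\Gr_n(\E Y).\]
Applying $I$ gives $I(\Gr(\E X\oplus\E Y))=I(\Gr(\E X))\,a^mI(\Gr(\E Y))\,a^{-m}$. Now multiply on the right by $a^ma^{\ind\, Y}$.

(iii) Let $U_0$ be the sum of the non-projective indecomposables of $\cU$. By \cite[\S\S2, 4]{AIR}, there is a torsion pair
\[\sT=\mathrm{Fac}(\rH U_0)={}^\perp(\E U_0),\qquad \sF=\mathrm{Sub}(\E U_0)=(\rH U_0)^\perp.\]
Write $1_\sT$, $1_\sF$ and $1_{\mathrm{all}}$ for the stacks of modules in $\sT$, in $\sF$, and of all modules. Let $\Psi_\sT$, $\Psi_\sF$ and $\Psi$ be their images under $I$, which are invertible in $\widehat\cL$. Since $1_{\mathrm{all}}=1_\sT*1_\sF$, we have $\Psi=\Psi_\sT\Psi_\sF$.

Suppose that $X\in\cU$, and consider the family of maps $L\to\E X$ with $L\in\sF$. Taking kernel and image shows that its class is $1_\sF*\Gr(\E X)$. By \eqref{e:dims}, it is also a vector bundle over $1_\sF$ of rank $-\ip{[L]}{m}$. Hence $\Psi_\sF\, I(\Gr(\E X))=a^m\Psi_\sF\, a^{-m}$, that is,
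\begin{equation}\label{e:conj}
\CC_W(X)=\Psi_\sF^{-1}a^{\ind\, X}\Psi_\sF\quad\text{for }X\in\cU.
\end{equation}
So we may take $\iota_\cU(w)=\Psi_\sF^{-1}\,\ind_\cU^\cT(w)\,\Psi_\sF$.

(iv) Now let $X$ be arbitrary, and put $u=\CC_W(X)$. The family of all maps $L\to\E X$ has class $1_{\mathrm{all}}*\Gr(\E X)$, and the family of all maps $\rH X\to L$ has class $\Quot(\rH X)*1_{\mathrm{all}}$. Stratify the stack of modules $L$ by $\dim\Hom(L,\E X)$. Then \eqref{e:dims} shows that, in class $n$, the second family is $\bL^{\ip nm}$ times the first. Applying $I$ gives $I(\Quot(\rH X))\Psi=a^{-m}\Psi u$. Hence
\[u_-:=\Psi u\Psi^{-1}=a^mI(\Quot(\rH X))\]
is a Laurent polynomial. We must show that the series
\begin{equation}\label{e:twosides}
\widetilde w=\Psi_\sF\,u\,\Psi_\sF^{-1}=\Psi_\sT^{-1}u_-\Psi_\sT
\end{equation}
is a finite sum; then $w=(\ind_\cU^\cT)^{-1}(\widetilde w)$ satisfies $\iota_\cU(w)=u$.

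Consider the linear form $\xi=\frac12\Lambda(-,\ind\, U_0)$, for which $\xi(\beta n)=\ip{n}{\ind\, U_0}$. If $L\in\sT$, then $\xi(\beta[L])\ge0$ by \eqref{e:dims}. So the second expression in \eqref{e:twosides} shows that $\xi$ is bounded below on the support of $\widetilde w$. If $L\in\sF$, then $-\xi(\beta[L])=\dim\Hom(L,\E U_0)$, and $L$ embeds into this many copies of $\E U_0$. So the first expression has only finitely many terms on which $\xi$ exceeds any given bound. Therefore $\widetilde w$ is a finite sum.

By \eqref{e:conj} and (i), conjugation by $\Psi_\sF$ is a unitriangular automorphism of the completed quantum torus over $\bZ[v^{\pm1}]$. Hence $w$ has coefficients in this ring. At $v=1$, the map $\iota_\cU$ becomes the injective map $\psi$ of Theorem~\ref{t:change}(iii), so $w$ specialises to $\CC^\cU(X)$.

(v) Let $(\sT',\sF')$ be the torsion pair of $\cU'$. One of $\sF$ and $\sF'$ properly contains the other \cite[\S2]{AIR}. The claim is symmetric in $\cU$ and $\cU'$, because $\mu'=\mu^{-1}$, so we may assume that $\sF\subsetneq\sF'$. By Jasso's reduction \cite{Ja}, the extension-closed subcategory $\sB=\sT\cap\sF'$ is equivalent to the module category of a quotient of $\End(U)/(\cU\cap\cU')$. As there is no loop at $U$, this algebra is $\bC$. So $\sB=\add B$, where $\End(B)=\bC$ and $\Ext^1(B,B)=0$.

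The vanishing of $\Ext^1(B,B)$ means that the kernel of the Hessian of $\Tr W$ at $B$ is the tangent space to the orbit of $B$. This orbit has codimension $1-\chi_Q([B],[B])$. So near $B$, the function $\Tr W$ is a non-degenerate quadratic form of that rank, and the one-point family $\{B\}$ has $\chi_q(\{B\})=q$.

Write $\Psi_\sB=I(1_\sB)$ as a series in $z=y^{[B]}$. The family of maps $B^j\to B$ has class $1_\sB*(\{0\}+\{B\})$, which gives $\Psi_\sB(q^2z)=\Psi_\sB(z)(1+qz)$. Thus $\Psi_\sB$ is the series $\Psi_{1+z}$ of Section~\ref{s:quantum}. Since $1_{\sF'}=1_\sB*1_\sF$, equation \eqref{e:conj} for $\cU'$ gives
\[\Psi_\sF\,\CC_W(U^*)\,\Psi_\sF^{-1}=a^{\ind\, U^*}\odot[1+z]_k(y^{[B]}),\qquad k=-\ip{[B]}{\ind\, U^*}.\]
By (iv) and \eqref{e:exchange}, the specialisation of this element at $v=1$ has exactly two terms. Hence $k=1$. The element is then a sum of two basis vectors, and is determined by its specialisation.
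\end{proof}

\begin{remark}
If no subcategory reachable from $\cT$ has a loop, then (v) shows that $\CC_W$ and $\CC_q^\cT$ agree on reachable rigid objects. In particular, $\CC_W$ computes the quantum cluster monomials whenever $(\cC,\cT)$ has a cluster structure.
\end{remark}

\end{document}
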